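\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\K}{\cat{K}}
\newcommand{\kl}{\cat{Kl}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}^{\Sigma}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\mathit{id}}

\title{Saturation and timed equivalences beyond left distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

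\begin{document}
\maketitle

\begin{abstract}
Weak and time-abstract equivalences of timed systems arise from saturation, a left adjoint to change of base between categories of lax functors. Brengos and Peressotti obtained this adjoint for surjective monoid homomorphisms and left distributive categories, and derived from it a spectrum of equivalences. We extend their theorem to arbitrary index categories, under a weaker hypothesis which we prove to be necessary. In particular, a Kleisli category admits all their saturations if and only if it is left distributive. We then show that the spectrum, unlike saturation, needs no distributivity. The existing definition for probabilistic systems violates the spectrum. We replace it with its coarsest compositional refinement and obtain the spectrum of branching and linear equivalences for every monad ordered by complete lattices. The refinement changes nothing for distributive categories or for untimed weighted systems.
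\end{abstract}

\section{Introduction}

Coalgebras describe state-based systems uniformly in their type of branching \cite{Rutten}. When this type is a monad, a system is an endomorphism of a Kleisli category and its steps can be composed. If the category is also ordered, the composites can be collected into a single saturated system, whose strong bisimulations are the weak bisimulations of the original one \cite{BMP}.

Brengos and Peressotti \cite{BP} extended this method to timed systems. They model a system as a lax functor from a monoid $M$ to an order enriched category $\K$. A homomorphism $q\colon M\to N$ specifies what an observer retains of a computation, and \emph{$q$-saturation} is a left adjoint to precomposition with $q$. Their main theorem \cite[Thm.~4.2]{BP} states that this adjoint exists if $q$ is surjective and $\K$ is left distributive. From it they deduce that coarser observations give coarser equivalences \cite[Thm.~4.11]{BP}. This organises the strong or weak, timed or time-abstract, branching or linear equivalences in a cube, called the spectrum. Probabilistic systems are not left distributive. They receive a separate definition in \cite[\S7.3]{BP}, for which no spectrum is proved.

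One would like both results to hold without distributivity. In this paper we settle both questions: for saturation the answer is negative, and for the spectrum it is positive once the definition is suitably refined.

For saturation we find the exact hypothesis. Let $J$ be the subcategory that supplies the morphisms between systems, and suppose that the hom-posets of $\K$ have greatest elements. Then $\K$ admits saturation along all identity-on-objects functors \emph{if and only if} its hom-posets have all joins and these are preserved by postcomposition with $J$. In the presence of coproducts the same condition gives saturation along all functors. For Kleisli categories the converse already holds with monoids as indices.

For the spectrum we saturate tests instead of systems, which is possible whenever hom-posets are complete. We call a relation a \emph{stable} bisimulation if saturation preserves the tests that respect it. Stable bisimulations and the corresponding language equivalences form the spectrum with no distributivity or continuity assumption. Some change of definition is unavoidable: under the one in \cite[\S7.3]{BP}, a probabilistic system with seven states violates both inclusions into weak time-abstract bisimulation.

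\subsection*{Synopsis and related work}

Left adjoints to change of base were constructed for lax functors into relations by Niefield \cite{Niefield} and applied to weak simulation by Soboci\'nski \cite{Sob}. Brengos \cite{Brengos} carried them over to order enriched categories, and \cite{BP16,BP} developed the timed theory. It is known that fully probabilistic systems do not admit saturation \cite{BMP,Brengos}, but we are not aware of an earlier general converse.

Least solutions of recursive equations were used to define weak bisimulation by Goncharov and Pattinson \cite{GP} and in \cite{BMP}. The idea of letting a system act on tests also comes from these papers, through a continuation monad in the first and a presheaf embedding in the second. Both assume that composition is continuous. Relative to this literature, we contribute:
\begin{itemize}
\item necessary and sufficient conditions for saturation (Theorems~\ref{thm:exist}, \ref{thm:converse} and~\ref{thm:kleisli});
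\item the spectrum without distributivity (Theorems~\ref{thm:spectrum} and~\ref{thm:language});
\item a counterexample to the spectrum for the earlier definition (Theorem~\ref{thm:counter}), and a characterisation of stability as the coarsest compositional refinement of that definition (Proposition~\ref{prop:forced}).
\end{itemize}
We also verify that stability preserves the established equivalences (Proposition~\ref{prop:conservative} and Theorem~\ref{thm:weighted}). Section~\ref{sec:background} fixes terminology, Sections~\ref{sec:saturation} and~\ref{sec:equivalences} contain the general theory, and Section~\ref{sec:timed} applies it. One longer proof is postponed to Appendix~\ref{sec:omitted}.

\section{Categorical background}\label{sec:background}

\subsection{Order enriched categories}

Throughout, $\K$ is a category whose hom-sets are posets and whose composition is monotone, and $J$ is a subcategory containing all objects. We call $\K$ \emph{$J$-left distributive} if its hom-posets have all non-empty joins and
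\[
 f\circ\bigvee_i g_i=\bigvee_i f\circ g_i\qquad\text{for all }f\text{ in }J.
\]
We add the word \emph{strictly} if the empty join also exists and is preserved. We omit $J$ when $J=\K$. Right distributivity is defined in the same way with precomposition.

We call $\K$ \emph{complete} if its hom-posets are complete lattices. If $\K$ has only non-empty joins, adding a new least and absorbing morphism to each hom-poset gives a complete category $\K_\bot$. Each distributivity law of $\K$ holds strictly in $\K_\bot$.

We write $\mu F$ for the least fixed point of a monotone map $F$ on a complete lattice. It is also the least solution of $F(U)\le U$. The next lemma is standard.

\begin{lemma}\label{lem:transfer}
Let $F\colon L\to L$ and $F'\colon L'\to L'$ be monotone maps on complete lattices.
\begin{enumerate}
\item If $\phi\colon L\to L'$ preserves all joins and $\phi F=F'\phi$, then $\phi(\mu F)=\mu F'$.
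\item If $I\subseteq L$ is closed under all joins and under $F$, then $\mu F\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\mu F$ is the eventual value of the transfinite iteration of $F$ from $\bot$, with joins at limit stages. Both claims follow by induction on the stage.
\end{proof}

\subsection{Ordered monads}

An \emph{ordered monad} is a monad $T$ on $\Set$, with unit $\eta$, together with a partial order on each $TX$ such that the pointwise order makes the Kleisli category $\kl(T)$ order enriched. We call $T$ complete if every $TX$ is a complete lattice. We regard functions as Kleisli morphisms, and elements of $TX$ as morphisms $1\to X$. The symbol $\circ$ denotes Kleisli composition and $!$ denotes a function into $1=\{*\}$. The powerset monad $\Pow$ is complete and strictly distributive on both sides.

\begin{example}[Weighted systems]\label{ex:weights}
Let $\Sigma$ be a set of visible actions and $\Sigma_\tau=\Sigma+\{\tau\}$. Put $\W X=[0,\infty]^{\Sigma_\tau\times X}$, ordered pointwise. The unit gives weight $1$ to $(\tau,x)$, and
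\[
 (g\circ f)(x)(\sigma,z)=\sum_{y}\ \sum_{\{\sigma_1,\sigma_2\}=\{\sigma,\tau\}} f(x)(\sigma_1,y)\cdot g(y)(\sigma_2,z),
\]
where $0\cdot\infty=0$; see \cite{BMP}. This monad is complete and its systems include the fully probabilistic ones. It is not left distributive, since ${!}\circ(\eta(0)\vee\eta(1))=2\cdot\eta(*)$.
\end{example}

\begin{example}[Predicate transformers]\label{ex:pt}
The category $\cat{PT}$ has sets as objects and monotone maps $\Pow Y\to\Pow X$ as morphisms $X\to Y$. They are composed in reverse and ordered pointwise. This category is complete and strictly left distributive.
\end{example}

\subsection{Lax functors}

A \emph{lax functor} $\pi\colon\cat D\to\K$ maps objects to objects and arrows to morphisms so that $\id\le\pi(\id)$ and $\pi(u)\circ\pi(v)\le\pi(u\circ v)$. For small $\cat D$, the category $[\cat D,\K]^J$ has lax functors as objects. A morphism $\pi\to\pi'$ is a family $f_d\colon\pi(d)\to\pi'(d)$ in $J$ with
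\[
 f_{d'}\circ\pi(u)\le\pi'(u)\circ f_d\qquad\text{for all }u\colon d\to d',
\]
and morphisms are ordered componentwise. Monoids are regarded as one-object categories, and we then write $\pi_m$ for $\pi(m)$.

Following \cite{BP}, we say that $\K$ \emph{admits $q$-saturation} with respect to $J$, for a functor $q\colon\cat D\to\cat E$, if precomposition $q^*\colon[\cat E,\K]^J\to[\cat D,\K]^J$ has an order enriched left adjoint $\Sigma_q$.

\section{General saturation}\label{sec:saturation}

We first construct $\Sigma_q$ and then show that the hypotheses of the construction are necessary.

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Let $q\colon\cat D\to\cat E$ be a functor between small categories. Then $\K$ admits $q$-saturation with respect to $J$ in each of the following cases.
\begin{enumerate}
\item $\K$ is $J$-left distributive, and $q$ is full and the identity on objects.
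\item $\K$ is strictly $J$-left distributive, and $q$ is the identity on objects.
\item $\K$ is strictly $J$-left distributive, and $J$ has small coproducts which induce order isomorphisms $\K(\coprod_i X_i,Y)\cong\prod_i\K(X_i,Y)$.
\end{enumerate}
In the first two cases $\Sigma_q(\pi)$ is the least lax functor $\rho$ that agrees with $\pi$ on objects and satisfies $\pi(u)\le\rho(qu)$ for all $u$.
\end{theorem}

\begin{proof}
We define an object $X_e$ for each $e\in\cat E$ and a morphism $\gamma_u\colon X_{qd}\to X_{qd'}$ for each $u\colon d\to d'$. In the first two cases put $X_e=\pi(e)$ and $\gamma_u=\pi(u)$. In the third put $X_e=\coprod_{qd=e}\pi(d)$, with injections $\iota_d$. Let $\gamma_u$ be $\iota_{d'}\circ\pi(u)$ on the summand $\pi(d)$ and $\bot$ on the other summands.

In every case, the morphisms $\pi\to q^*\pi'$ correspond to the families $f_e\colon X_e\to\pi'(e)$ in $J$ such that
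\begin{equation}\label{eq:gen}
 f_{qd'}\circ\gamma_u\le\pi'(qu)\circ f_{qd}\qquad\text{for all }u\colon d\to d'.
\end{equation}
In the third case this correspondence is given by cotupling, and it uses $f_{qd'}\circ\bot=\bot$. It is an order isomorphism, natural in $\pi'$.

Consider the lax functors $\rho\colon\cat E\to\K$ with $\rho(e)=X_e$ and $\gamma_u\le\rho(qu)$ for all $u$. There is at least one, which sends each arrow to the greatest morphism. Their pointwise meet exists: for each arrow of $\cat E$ the values have a lower bound, namely $\bot$ or, in the first case, some $\gamma_u$. The meet is a lax functor because composition is monotone. Call it $\Sigma_q(\pi)$.

It remains to show that \eqref{eq:gen} holds if and only if $f$ is a morphism $\Sigma_q(\pi)\to\pi'$. The latter implies the former because $\gamma_u\le\Sigma_q(\pi)(qu)$. Assume \eqref{eq:gen} and define, for $v\colon e\to e'$,
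\[
 \rho(v)=\bigvee\{\,g\colon X_e\to X_{e'}\mid f_{e'}\circ g\le\pi'(v)\circ f_e\,\}.
\]
In the first case this set is non-empty, since $v=qu$ for some $u$. By $J$-left distributivity, $\rho(v)$ belongs to the set. We have $\gamma_u\le\rho(qu)$ by \eqref{eq:gen}, and $\id\le\rho(\id)$ because $\id\le\pi'(\id)$. For $v'\colon e'\to e''$,
\[
 f_{e''}\circ\rho(v')\circ\rho(v)\le\pi'(v')\circ f_{e'}\circ\rho(v)\le\pi'(v')\circ\pi'(v)\circ f_e\le\pi'(v'\circ v)\circ f_e ,
\]
so $\rho(v')\circ\rho(v)\le\rho(v'\circ v)$. Hence $\Sigma_q(\pi)\le\rho$, and $f$ is a morphism $\Sigma_q(\pi)\to\pi'$.
\end{proof}

The argument follows the familiar pattern for lifting adjoints along topological functors \cite{Wyler}. Its first case contains the existence statement of \cite[Thm.~4.2]{BP}. Asking for distributivity only along $J$ is a real weakening: take complete lattices and monotone maps for $\K$, and the join-preserving maps for $J$.

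\begin{remark}\label{rem:formula}
In \cite[Thm.~4.2]{BP}, $\Sigma_q(\pi)$ is also described by an iteration of length $\omega$. That description needs continuity of composition, which is assumed in \cite{BP16} and does not follow from left distributivity.

To see this, take the ordinal $\lambda=\omega^\omega+1$ as an object of $\cat{PT}$ and let $\alpha(U)=U\cup\{\beta<\lambda\mid\beta\subseteq U\}$. Let $\pi_k=\alpha^k$ and $q\colon\NN\to1$. The iteration is $\Pi_0=\bigvee_k\alpha^k$ and $\Pi_{i+1}=\bigvee_l\Pi_i^l$. On ordinals $\gamma\le\lambda$ it gives $\Pi_i(\gamma)=\min(\gamma+\omega^{i+1},\lambda)$. Thus $\Pi=\bigvee_{i<\omega}\Pi_i$ has $\Pi(0)=\omega^\omega$ and $\Pi(\Pi(0))=\lambda$, so it is not a lax functor.
\end{remark}

\subsection{Necessity}

In the next two theorems we do not assume that the left adjoint preserves carriers. In the first we do not assume that joins exist.

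\begin{theorem}\label{thm:converse}
Suppose that every hom-poset of $\K$ has a greatest element.
\begin{enumerate}
\item $\K$ admits $q$-saturation with respect to $J$ for all full identity-on-objects functors $q$ if and only if it is $J$-left distributive.
\item $\K$ admits $q$-saturation with respect to $J$ for all identity-on-objects functors $q$ if and only if it is strictly $J$-left distributive.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:exist}. For necessity, take morphisms $g_i\colon Z\to X$ indexed by a set $I$. Let $\cat D$ have objects $0,1$ and arrows $u_i\colon0\to1$ for $i\in I$. Let $\cat E$ have the same objects and one arrow $u\colon 0\to1$. The identity-on-objects functor $q\colon\cat D\to\cat E$ is full when $I\ne\emptyset$. Let $\pi$ be the functor with $\pi(u_i)=g_i$, and let $e\colon\pi\to q^*\rho$ be the unit of the adjunction. For a morphism $b$ of $\K$, write $[b]\colon\cat E\to\K$ for the functor sending $u$ to $b$.

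The morphism $(\id,\id)\colon\pi\to q^*[\top_{Z,X}]$ has a transpose $r\colon\rho\to[\top_{Z,X}]$, with $r_0\circ e_0=\id$ and $r_1\circ e_1=\id$. Put $s=r_1\circ\rho(u)\circ e_0$. Then $g_i=r_1\circ e_1\circ g_i\le s$ for all $i$.

Let $f\colon X\to Y$ be in $J$ and let $b$ be an upper bound of all $f\circ g_i$. The morphism $(\id,f)\colon\pi\to q^*[b]$ has a transpose $k\colon\rho\to[b]$. Both $k$ and $(r_0,f\circ r_1)$ are morphisms $\rho\to[\top_{Z,Y}]$, and both give $(\id,f)$ when composed with $e$. They are therefore equal, and
\[
 f\circ s=k_1\circ\rho(u)\circ e_0\le b\circ k_0\circ e_0=b .
\]
So $f\circ s$ is the least upper bound of the $f\circ g_i$. Taking $f=\id$ shows that $s=\bigvee_i g_i$.
\end{proof}

For Kleisli categories, monoids suffice as indices, and the conclusion is stronger.

\begin{theorem}\label{thm:kleisli}
Let $T$ be an ordered monad such that every $TX$ has non-empty joins, and let $J$ contain all functions. Suppose that $\kl(T)$ admits $q$-saturation with respect to $J$ for a monoid homomorphism $q\colon M\to N$. Then, for every $n\in N$, postcomposition with any Kleisli morphism preserves the joins of non-empty families of cardinality at most $|q^{-1}(n)|$.
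\end{theorem}

\begin{proof}
Put $F=q^{-1}(n)$, which we may assume non-empty. Let $\pi$ have carrier $M$, with $\pi_m$ the function $m'\mapsto mm'$, and let $e\colon\pi\to q^*\rho$ be the unit. Write $\top_X$ for the lax functor on $N$ with carrier $X$ all of whose values are the greatest endomorphism. Write $\pi'$ for the functor on $N$ with carrier $1$ all of whose values are the identity.

The morphisms $\id\colon\pi\to q^*\top_M$ and ${!}\colon\pi\to q^*\pi'$ have transposes $r$ and $k$. Both $k$ and ${!}\circ r$ are morphisms $\rho\to\top_1$ whose composite with $e$ is $!$, so $k={!}\circ r$. The endomorphism $s=r\circ\rho_n\circ e$ satisfies $\pi_m=r\circ e\circ\pi_m\le s$ for $m\in F$. It also satisfies ${!}\circ s=k\circ\rho_n\circ e\le k\circ e={!}$. Evaluating $s$ at the unit of $M$ gives $j\in TM$ with
\begin{equation}\label{eq:j}
 \eta(m)\le j\quad(m\in F),\qquad {!}\circ j\le\eta(*).
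\end{equation}

Any non-empty family in $TX$ of cardinality at most $|F|$ is the range of some $t\colon M\to TX$ with $t(F)=t(M)$. Let $b$ be its join. By \eqref{eq:j}, $t(m)\le t\circ j$ for $m\in F$, and $t\circ j\le b\circ{!}\circ j\le b$. Thus $b=t\circ j$. The same reasoning applies to $h\circ t$ for any Kleisli morphism $h$, so
\[
 h\circ b=(h\circ t)\circ j=\bigvee_m h\circ t(m).
\]
Joins of Kleisli morphisms are pointwise, which completes the proof.
\end{proof}

The element $j$ presents the join as an algebraic operation, in the sense used in \cite{GP}. We obtain the following classification.

\begin{corollary}\label{cor:dichotomy}
Let $T$ and $J$ be as in Theorem~\ref{thm:kleisli}.
\begin{enumerate}
\item $\kl(T)$ admits $q$-saturation for all surjective monoid homomorphisms $q$ if and only if it is left distributive.
\item Suppose that $Tf$ preserves directed joins for every function $f$, and fix a surjective homomorphism $q$. Then $\kl(T)$ admits $q$-saturation if and only if $q$ is bijective or $\kl(T)$ is left distributive.
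\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:exist} and is trivial for bijective $q$. Necessity in (1) follows from Theorem~\ref{thm:kleisli}, since fibres can be arbitrarily large.

In (2), a non-injective $q$ gives left distributivity for binary, hence finite non-empty, joins. For a non-empty set $I$, the element $j=\bigvee_{i\in I}\eta(i)$ is a directed join of finite joins. Hence ${!}\circ j=\eta(*)$. This is \eqref{eq:j} with $I$ in place of both $M$ and $F$, and the last paragraph of the preceding proof applies.
\end{proof}

In particular, weighted systems admit $q$-saturation for no non-injective $q$.

\begin{remark}
The continuity hypothesis in (2) cannot be omitted. Let $TX$ consist of the countable subsets of $X$ and an extra greatest element $\top$. Kleisli extensions act by joins on countable sets and fix $\top$. Composition preserves countable non-empty joins on both sides. So $\Sigma_q(\pi)_n=\bigvee_{q(m)=n}\pi_m$ is a saturation whenever $q$ is a surjection of countable monoids. However, ${!}\circ\bigvee_{i\in I}\eta(i)=\top$ for uncountable $I$, so $\kl(T)$ is not left distributive.
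\end{remark}

\section{Behavioural equivalences}\label{sec:equivalences}

By Corollary~\ref{cor:dichotomy}, a spectrum without distributivity cannot be based on saturating systems inside their own Kleisli category. We saturate tests instead. In this section $\K$ is only assumed to be complete. A category with non-empty joins is covered by passing to $\K_\bot$.

\subsection{Saturation of tests}

A \emph{system} is a family $\alpha=(\alpha_a\colon X\to X)_{a\in A}$ in $\K$, and an \emph{abstraction} is a function $q$ from $A$ to a monoid $N$. A lax functor on $M$ with a homomorphism $M\to N$ is a special case. A \emph{test} is a morphism $g\colon X\to Z$.

\begin{definition}\label{def:S}
The \emph{$q$-saturation of a test} $g$ is the least family $(S^q_n(g))_{n\in N}$ in $\K(X,Z)$ among the solutions of
\begin{equation}\label{eq:S}
 g\le U_1,\qquad U_n\circ\alpha_a\le U_{n\cdot q(a)}\quad(n\in N,\ a\in A).
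\end{equation}
\end{definition}

The least solution exists by completeness and is monotone in $g$. For probabilistic systems, $S^q_n(g)$ is the best expected value of $g$ after a computation observed as $n$. Replacing $\alpha$ by the functor it generates on the free monoid $A^*$ does not change the solutions of \eqref{eq:S}. We omit the superscript $q$ when it is clear.

\begin{lemma}\label{lem:S}
Let $q'\colon N\to P$ be a monoid homomorphism.
\begin{enumerate}
\item $g\circ\alpha_a\le S^q_{q(a)}(g)$.
\item A family $(U_p)_{p\in P}$ satisfies $U_p\circ\alpha_a\le U_{p\cdot q'(q(a))}$ for all $p,a$ if and only if it satisfies $S^q_n(U_p)\le U_{p\cdot q'(n)}$ for all $p,n$.
\item $S^q_{n'}(S^q_n(g))\le S^q_{n n'}(g)$.
\item If $k\circ-$ preserves all joins, then $S^q_n(k\circ g)=k\circ S^q_n(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is immediate from \eqref{eq:S}, and it gives the ``if'' part of (2). For the ``only if'' part, fix $p$. The family $(U_{p\cdot q'(n)})_{n\in N}$ solves \eqref{eq:S} for the test $U_p$, so it lies above the least solution. Claim (3) is (2) with $q'=\id$ and $U=S^q(g)$.

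For (4), note that $S^q(g)=\mu F_g$, where $F_g(U)_n$ is the join of all $U_{n'}\circ\alpha_a$ with $n'q(a)=n$, together with $g$ if $n=1$. Postcomposition with $k$ intertwines $F_g$ and $F_{k\circ g}$, so Lemma~\ref{lem:transfer}(1) applies.
\end{proof}

\subsection{Stable bisimulations}

For $f\colon X\to Y$, let $\langle f\rangle_Z\subseteq\K(X,Z)$ be the set of all joins of tests of the form $h\circ f$, including the empty join.

\begin{definition}
A morphism $f\colon X\to Y$ is \emph{$q$-stable} for $\alpha$ if $S^q_n$ maps $\langle f\rangle_Z$ into itself for all $n$ and $Z$. A \emph{stable $q$-bisimulation} is a kernel pair in $J$ of a $q$-stable morphism of $J$.
\end{definition}

Suppose that $\K=\kl(T)$, $J=\Set$, and $f$ is a function with kernel $R$. Then $\langle f\rangle_Z$ consists of the \emph{$R$-invariant} tests, that is, those constant on each class of $R$. So $R$ is a stable $q$-bisimulation exactly when every $S^q_n$ preserves $R$-invariance.

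\begin{theorem}\label{thm:spectrum}
Let $q'\colon N\to P$ be any monoid homomorphism. Every $q$-stable morphism is $(q'\circ q)$-stable. Hence every stable $q$-bisimulation is a stable $(q'\circ q)$-bisimulation.
\end{theorem}

\begin{proof}
Let $f$ be $q$-stable and $g\in\langle f\rangle_Z$. By Lemma~\ref{lem:S}(2), $S^{q'\circ q}(g)$ is the least family $(U_p)$ with $g\le U_1$ and $S^q_n(U_p)\le U_{p\cdot q'(n)}$. It is therefore $\mu F$, where $F(U)_p$ is the join of all $S^q_n(U_{p'})$ with $p'q'(n)=p$, together with $g$ if $p=1$. The set $\langle f\rangle_Z^P$ is closed under joins, and it is closed under $F$ by stability. Lemma~\ref{lem:transfer}(2) concludes the proof.
\end{proof}

We now compare stability with \cite[Def.~4.9]{BP}. There, $f$ is \emph{$q$-behavioural} for a lax functor $\pi$ if there is a lax functor $\pi'$ on $N$ with $f\circ\Sigma_q(\pi)_n=\pi'_n\circ f$ for all $n$.

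\begin{proposition}\label{prop:conservative}
Let $\K$ be strictly left distributive, $\pi$ a lax functor on $M$, and $q\colon M\to N$ a homomorphism. Then $S^q_n(g)=g\circ\Sigma_q(\pi)_n$. If $-\circ f$ preserves all joins, then $f$ is $q$-stable if and only if it is $q$-behavioural.
\end{proposition}

\begin{proof}
Put $\rho_n=S_n(\id)$. Lemma~\ref{lem:S}(4) gives $S_n(g)=g\circ\rho_n$. By parts (1) and (3) of that lemma, $\rho$ is a lax functor with $\pi_m\le\rho_{q(m)}$. Every such lax functor solves \eqref{eq:S} for $g=\id$. Hence $\rho$ is the least one, and $\rho=\Sigma_q(\pi)$.

The hypothesis on $f$ gives $\langle f\rangle_Z=\{h\circ f\mid h\colon Y\to Z\}$. If $f$ is $q$-behavioural, then $S_n(h\circ f)=h\circ\pi'_n\circ f$, so $f$ is stable.

Conversely, let $f$ be stable and let $\pi'_n$ be the greatest $h$ with $h\circ f\le f\circ\rho_n$. Since $f\circ\rho_n=S_n(f)$ factors through $f$, we have $\pi'_n\circ f=f\circ\rho_n$. Moreover, $f\le f\circ\rho_1$ and $\pi'_n\circ\pi'_{n'}\circ f=f\circ\rho_n\circ\rho_{n'}\le f\circ\rho_{nn'}$. So $\pi'$ is a lax functor.
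\end{proof}

The proof of \cite[Thm.~4.11]{BP} uses left distributivity and $J$-right distributivity for non-empty joins, and surjective homomorphisms. Under these hypotheses Proposition~\ref{prop:conservative} applies in $\K_\bot$, and no $\rho_n$ or $\pi'_n$ is the added bottom. That result is thus a special case of Theorem~\ref{thm:spectrum}. Stability does not mention $J$, so the analogue of \cite[Thm.~4.13]{BP} on enlarging $J$ is immediate.

\begin{remark}
Right distributivity is needed for $q$-behavioural morphisms, which is why $\langle f\rangle_Z$ is closed under joins. In $\cat{PT}$ let $X=\{1,2,3\}$ and $Y=\{1,2\}$. Let $f\colon X\to Y$ be the transformer that sends $Y$ to $X$ and fixes the proper subsets of $Y$. For $i=1,2$, let $\alpha_i$ on $X$ and $\beta_i$ on $Y$ be constant with value $\{i\}$. Then $f\circ\alpha_i=\beta_i\circ f$, so $f$ is $\id$-behavioural for the functor generated by $\alpha$. However, $f\circ(\alpha_1\vee\alpha_2)$ has the value $\{1,2\}$, which is not a value of any $h\circ f$. So $f$ is not behavioural for the length homomorphism $\{1,2\}^*\to\NN$.
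\end{remark}

\subsection{Comparison with classwise bisimulations}

In the rest of this section $\K=\kl(T)$ for a complete ordered monad $T$. Call an equivalence relation $R$, with quotient map $f$, a \emph{classwise $q$-bisimulation} if $S^q_n(f)$ is $R$-invariant for every $n$. Every stable bisimulation is classwise.

This is the notion of \cite[\S7.3]{BP}. That construction saturates the operators $g\mapsto g\circ\pi_m$ and evaluates the result at $f$. By Lemma~\ref{lem:S} and the minimality in Definition~\ref{def:S}, the saturated operators are the $S^q_n$.\footnote{The definition in \cite{BP} also asks the family induced on the quotient to be a lax functor. With weights this fails even for the identity relation on a single silent step $x\to y$: the induced map has $x\mapsto x+y$ and $y\mapsto y$, and its square gives $y$ weight $2$. We omit this requirement, as does the treatment of Markov chains in \cite{BP}.}

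A compositional equivalence should survive the addition of an exit that treats related states identically. For $h\colon X\to Z$, define a system $\alpha^h$ on $X+Z$, with one new label $e$, and an abstraction $q^+$ into $N\times\NN$ by
\[
 \alpha^h_a=[\iota_X\circ\alpha_a,\bot],\quad \alpha^h_e=[\iota_Z\circ h,\bot],\qquad q^+(a)=(q(a),0),\quad q^+(e)=(1,1).
\]
Let $R^+$ extend $R$ by the identity on $Z$.

\begin{proposition}\label{prop:forced}
Suppose that $\bot\circ g=\bot$ and $g\circ\bot=\bot$ for all $g$. The following are equivalent.
\begin{enumerate}
\item $R$ is a stable $q$-bisimulation for $\alpha$.
\item $R^+$ is a stable $q^+$-bisimulation for $\alpha^h$ for every $R$-invariant $h$.
\item $R^+$ is a classwise $q^+$-bisimulation for $\alpha^h$ for every $R$-invariant $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider \eqref{eq:S} for $\alpha^h$ and a test $[g_X,g_Z]$. On $Z$, the least solution is $g_Z$ at index $(1,0)$ and $\bot$ elsewhere. On $X$ it is therefore $S_n(g_X)$ at $(n,0)$, it is $S_n(g_Z\circ h)$ at $(n,1)$, and it is $\bot$ elsewhere. This shows that (1) implies (2). Clearly (2) implies (3).

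Assume (3), and take the quotient map of $R^+$ as the test. Its restriction to $Z$ is the injection $\iota\colon Z\to X/R+Z$, so $S_n(\iota\circ h)$ is $R$-invariant. The morphism $p=[\bot,\id_Z]$ satisfies $p\circ\iota=\id$ and $\iota\circ p\le\id$. Hence $\iota\circ-$ is left adjoint to $p\circ-$ and preserves all joins. By Lemma~\ref{lem:S}(4), $S_n(h)=p\circ S_n(\iota\circ h)$, which is $R$-invariant.
\end{proof}

Thus, for such monads, stability is the coarsest notion that implies the classwise one and is preserved by these extensions.

\subsection{Language equivalences}

Equip $\alpha$ with an \emph{output} $o\colon X\to O$, which describes acceptance. A \emph{reward} is a family $r=(r_k\colon O\to Z)_{k\in N}$. Let $W^{q,r}$ be the least family in $\K(X,Z)$ with
\begin{equation}\label{eq:W}
 r_k\circ o\le W_k,\qquad W_{q(a)\cdot k}\circ\alpha_a\le W_k\qquad(k\in N,\ a\in A).
\end{equation}
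Here $k$ is the observation accumulated so far, so the reward depends only on the abstracted trace and the output.

\begin{definition}
States $x$ and $y$ are \emph{$q$-language equivalent} if $W^{q,r}_1(x)=W^{q,r}_1(y)$ for every $Z$ and every reward $r$.
\end{definition}

For $T=\Pow$ and $O=1$, the set $W^{q,r}_1(x)$ is the union of the $r_{q(w)}$ over the words $w$ accepted from $x$. Words are written in the order of composition, and $q$ is extended to them multiplicatively. So the definition asks for equality of the $q$-images of the accepted languages. For probabilistic systems it compares optimal expected rewards on traces, in the spirit of Segala's trace distributions \cite{Segala}.

\begin{theorem}\label{thm:language}
Let $T$ be any complete ordered monad.
\begin{enumerate}
\item For every homomorphism $q'\colon N\to P$, $q$-language equivalent states are $(q'\circ q)$-language equivalent.
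\item If $R$ is a stable $q$-bisimulation and $o$ is $R$-invariant, then $R$-related states are $q$-language equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $W^{q,r}=\mu F^{q,r}$, where $F^{q,r}(W)_k=r_k\circ o\vee\bigvee_a W_{q(a)k}\circ\alpha_a$. Let $r$ be a reward on $P$ and put $r'_k=r_{q'(k)}$. Reindexing families along $q'$ preserves joins and intertwines $F^{q'\circ q,r}$ with $F^{q,r'}$. Lemma~\ref{lem:transfer}(1) gives $W^{q'\circ q,r}_1=W^{q,r'}_1$.

(2) We claim that the second group of inequalities in \eqref{eq:W} is equivalent to
\begin{equation}\label{eq:WS}
 S_n(W_{nk})\le W_k\qquad(n,k\in N).
\end{equation}
It follows from \eqref{eq:WS} by Lemma~\ref{lem:S}(1). Conversely, fix $l\in N$ and put $U_n=\bigwedge\{W_k\mid nk=l\}$. Then $U_1=W_l$. Whenever $n\,q(a)\,k=l$, we have $U_n\circ\alpha_a\le W_{q(a)k}\circ\alpha_a\le W_k$. Hence $U_n\circ\alpha_a\le U_{nq(a)}$. So $U$ solves \eqref{eq:S} for the test $W_l$, and $S_n(W_l)\le U_n\le W_k$ whenever $nk=l$. This proves the claim.

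Consequently $W^{q,r}$ is the least fixed point of $W\mapsto\bigl(r_k\circ o\vee\bigvee_n S_n(W_{nk})\bigr)_k$. This map preserves families of $R$-invariant tests, so $W^{q,r}_1$ is $R$-invariant by Lemma~\ref{lem:transfer}(2).
\end{proof}

\section{Behavioural equivalences for timed systems}\label{sec:timed}

\subsection{Spectrum of equivalences}

Let $\TT=([0,\infty),+,0)$. A timed system can be presented as a family $(\alpha_t)_{t\in\TT}$ with the actions inside the monad, as in \cite{BP}. It can also be presented as a family indexed by $\Sigma_\tau\times\TT$. The corresponding abstractions are the corners of the two commuting squares below.
\[
\begin{CD}
 \NN @>>> 1\\
 @AAA @AAA\\
 \TT^* @>>> \TT
\end{CD}
\hspace{6em}
\begin{CD}
 \Sigma_\tau^* @>>> \Sigma^*\\
 @AAA @AAA\\
 (\Sigma_\tau\times\TT)^* @>>> \Sigma^*\times\TT
\end{CD}
\]
Horizontal arrows merge steps, adding durations and erasing $\tau$. Vertical arrows forget durations. The bottom corners are called strong timed and weak timed. The top corners are called strong time-abstract and weak time-abstract.

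\begin{corollary}\label{cor:cube}
For every complete ordered monad and either square, each arrow induces an inclusion of stable bisimulations and an inclusion of language equivalences. At each corner, the stable bisimulations that respect the output are contained in language equivalence. These are the twelve inclusions of the spectrum.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:spectrum} and~\ref{thm:language}.
\end{proof}

Languages record the labels of the family, so the second presentation is the one to use for languages of actions. For $T=\Pow$ it recovers the classical notions listed in \cite[\S2.1]{BP}. Indeed, $S_n(g)(x)$ is the union of $g(x')$ over the runs from $x$ to $x'$ observed as $n$. So stable bisimulations are the usual four bisimulations.

For the languages, treat acceptance as a visible action leading to an accepting state. The weak timed words of \cite{BP} also record how a run is divided into saturated steps. This is obtained by adding a label $c$ with $\alpha_c=\id$ and adjoining $c$ freely to each monoid of the square. For $T=\Pow$ the addition does not affect the other seven equivalences.

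\subsection{Timed probabilistic systems}

We now work in $\kl(\W)$ with the first square, and show that stability cannot be weakened to the classwise condition.

\begin{theorem}\label{thm:counter}
There is a timed system with seven states, each of whose non-zero steps is a probability distribution, and two states $x,y$ with the following properties.
\begin{enumerate}
\item Some relation containing $(x,y)$ is both a classwise strong time-abstract bisimulation and a classwise weak timed bisimulation.
\item No classwise weak time-abstract bisimulation contains $(x,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The states are $x,y,w,u,v,v',d$. Fix a visible action $\sigma$ and abbreviate $(\tau,s)$ to $s$. The non-zero steps are
\begin{gather*}
 \alpha_0(x)=\alpha_0(y)=w,\qquad \alpha_2(x)=\alpha_2(y)=\alpha_1(w)=\tfrac12v+\tfrac12d,\\
 \alpha_1(x)=\tfrac12u+\tfrac12d,\qquad \alpha_1(y)=\tfrac12u+\tfrac12v,\\
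 \alpha_1(v)=v',\qquad \alpha_1(u)=\alpha_1(v')=(\sigma,d).
\end{gather*}

(1) Let $R$ identify only $x$ and $y$, and let $f$ be its quotient map. The two abstractions are $q(t)=1\in\NN$ and $q(t)=t\in\TT$. For both, $S_n(f)$ is the join of $f$, if $n=0$, and of the terms $S_{n-q(t)}(f)\circ\alpha_t$ with $q(t)\le n$. At $x$ and $y$ these contributions agree, except possibly for $t=1$. That term occurs when $n\ge1$, and we put $m=n-1$.

For both abstractions, the non-zero values of $S_m(f)$ at $u$, $v$ and $d$ are as follows.
\[
\begin{array}{c|ccc}
 & m=0 & m=1 & m=2\\\hline
 u & u & (\sigma,d) & \\
 v & v & v' & (\sigma,d)\\
 d & d & &
\end{array}
\]
Fix $m$ and a coordinate in $\Sigma_\tau\times X/R$. Let $p_u,p_v,p_d$ be the three values in that coordinate. By the table, at most one is non-zero. The term for $t=1$ is $(p_u+p_d)/2$ at $x$ and $(p_u+p_v)/2$ at $y$.

If $p_u\ne0$, these two numbers are equal. Otherwise both are at most $(p_v+p_d)/2$, which is bounded by a term common to $x$ and $y$. For the time-abstract case this is the term for $t=2$. For the weak timed case it is the term for $t=0$, which passes through $w$. Hence $S_n(f)(x)=S_n(f)(y)$.

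(2) Let $f$ be the quotient map of any equivalence relation, and let $q$ be the abstraction into the trivial monoid. The coordinate $(\sigma,f(d))$ of $S(f)$ is $0$ at $d$ and $1$ at $u$, $v'$ and $v$. It is therefore $\frac12$ at $w$ and at $x$, and $1$ at $y$.
\end{proof}

The failure depends on the choice between durations. An \emph{untimed} system is a single morphism $\alpha\colon X\to\W X$, and its weak bisimulations are those for the abstraction into the trivial monoid. For fully probabilistic $\alpha$, the classwise ones are the weak bisimulations of Baier and Hermanns \cite{BH}; see \cite{GP,BMP}.

\begin{theorem}\label{thm:weighted}
For an untimed system with weights in $[0,\infty]$ and any set of states, the classwise and the stable weak bisimulations coincide.
\end{theorem}

This result is close to the description in \cite{GP} of probabilistic weak bisimulation as strong bisimulation for a continuation monad. It is also related to the coincidence of weak and branching bisimilarity in \cite{BH}. Appendix~\ref{sec:omitted} gives a direct proof for the present definition.

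\section{Conclusion}\label{sec:conclusion}

We have separated two statements that were previously proved together. Saturation of systems is equivalent to a distributivity law, so for Kleisli categories the hypothesis of \cite[Thm.~4.2]{BP} cannot be removed. The spectrum holds without that law, provided that a bisimulation is checked against all the tests that respect it. This requirement is invisible for distributive categories and for untimed weighted systems, but it matters as soon as probabilistic branching meets a choice of durations.

Our spectrum still assumes that hom-posets have non-empty joins, and our language equivalences are defined only for complete ordered monads on $\Set$. Extending the latter to other base categories, and deciding stable bisimilarity for finitely presented timed probabilistic systems, are natural next steps.

\appendix
\section{Omitted proofs}\label{sec:omitted}

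The idea is to write the saturation of an invariant test as a non-negative combination of the saturations of single classes. We use the domination argument of discrete potential theory \cite{KSK}, and we find the coefficients by solving a linear complementarity problem \cite{CPS}. Both steps are proved below.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Stable bisimulations are classwise, so let $R$ be a classwise weak bisimulation. ``Invariant'' will mean $R$-invariant.

For $v\colon X\to[0,\infty]$ put $(P_\sigma v)(x)=\sum_y\alpha(x)(\sigma,y)v(y)$, and let $P=P_\tau$ and $G=\sum_{k\ge0}P^k$. These operators are given by non-negative kernels, so they are linear and preserve directed joins. The function $Gv$ is the least $s$ with $v+Ps\le s$, and it satisfies this with equality.

Call $v$ \emph{excessive} if $Pv\le v$, and let $V(h)$ be the least excessive function above $h$. Directed joins of excessive functions are excessive, so $V$ preserves directed joins.

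For a test $g\colon X\to\W Z$, fix $z\in Z$ and write $g_\sigma(x)=g(x)(\sigma,z)$. By Example~\ref{ex:weights}, $S(g)_\tau=V(g_\tau)$. For visible $\sigma$, the function $S(g)_\sigma$ is the least $s$ with
\begin{equation}\label{eq:visible}
 g_\sigma\le s,\qquad P_\sigma V(g_\tau)+Ps\le s .
\end{equation}
The hypothesis on $R$ therefore says that $u_C=V(1_C)$ and $GP_\sigma u_C$ are invariant for every class $C$ and every visible $\sigma$.

\medskip\noindent\emph{Step 1: if $h$ is invariant, so are $V(h)$ and $GP_\sigma V(h)$.}
By taking directed joins, we may assume that $h$ is finite-valued and that its support is the union of a finite non-empty set $F$ of classes. Put $u=\sum_{C\in F}u_C$. If $\varepsilon$ is the least positive value of $h$, then $V(h)\ge\varepsilon u_C$ for each $C\in F$. Hence
\begin{equation}\label{eq:lower}
 V(h)\ge\varepsilon u/|F| .
\end{equation}
The set $X_0=\{x\mid u(x)<\infty\}$ is a union of classes. Since $Pu\le u$, every silent step of positive weight from $X_0$ stays in $X_0$. Let $F_0$ consist of the classes of $F$ contained in $X_0$. For $C,D\in F_0$, the number $u_C(D)$ is well defined and finite, and $u_D(D)\ge1$.

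The continuous map
\[
 (c_D)_{D\in F_0}\longmapsto\Bigl(\max\bigl(0,\ h(D)-\textstyle\sum_{C\ne D}c_Cu_C(D)\bigr)\big/u_D(D)\Bigr)_{D\in F_0}
\]
sends the box $\prod_D[0,h(D)]$ to itself. By Brouwer's theorem it has a fixed point $c$. Put $w=\sum_{C\in F_0}c_Cu_C$, and let $E$ be the union of the classes $C$ with $c_C>0$. The fixed point equations give $w\ge h$ on $X_0$ and $w=h$ on $E$.

The function equal to $w$ on $X_0$ and to $\infty$ elsewhere is excessive and lies above $h$. So $V(h)\le w$ on $X_0$.

For the reverse inequality, define $Hv=\sum_{k\ge0}(1_{X\setminus E}P)^k(1_Ev)$. The operator $H$ is linear and monotone, and $Hv$ depends only on the restriction of $v$ to $E$. Moreover, $Hv$ is the least $s$ with $1_Ev+1_{X\setminus E}Ps\le s$, and it satisfies this with equality.

If $v$ is excessive, then $v$ is such a solution, so $Hv\le v$. In that case $Hv$ is also excessive: outside $E$ we have $PHv=Hv$, and on $E$ we have $PHv\le Pv\le v=Hv$. For a class $C\subseteq E$ it follows that $Hu_C$ is excessive and $1_C\le Hu_C\le u_C$. Thus $Hu_C=u_C$, and
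\[
 w=Hw=Hh\le HV(h)\le V(h).
\]
So $V(h)=w$ on $X_0$, and $V(h)=\infty$ outside $X_0$ by \eqref{eq:lower}. Hence $V(h)$ is invariant.

Now put $L=GP_\sigma$. The function $Lu=\sum_{C\in F}Lu_C$ is invariant. Where $Lu$ is infinite, so is $LV(h)$, by \eqref{eq:lower}. If $Lu(x)$ is finite, the kernel of $L$ at $x$ vanishes outside $X_0$. Then $LV(h)(x)=Lw(x)=\sum_{C\in F_0}c_C\,Lu_C(x)$. Hence $LV(h)$ is invariant.

\medskip\noindent\emph{Step 2: if $g$ is an invariant test, so is $S(g)$.}
Step 1 covers $S(g)_\tau$. For visible $\sigma$, it shows that $b=GP_\sigma V(g_\tau)$ is invariant. Let $d=\max(g_\sigma-b,0)$ where $b$ is finite, and $d=0$ elsewhere. Then $d$ is invariant. We show that $S(g)_\sigma=b+V(d)$, which is invariant by Step 1.

Since $b=P_\sigma V(g_\tau)+Pb$, the function $b+V(d)$ solves \eqref{eq:visible}. Let $s$ be any solution. Then $s\ge b$. Put $s'=s-b$ where $b$ is finite, and $s'=\infty$ elsewhere, so that $s=b+s'$ and $s'\ge d$. The second inequality in \eqref{eq:visible} becomes $b+Ps'\le b+s'$. Cancelling $b$ where it is finite shows that $s'$ is excessive. Hence $s'\ge V(d)$ and $s\ge b+V(d)$.
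\end{proof}

\end{document}
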